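\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hx}{\hat{x}}
\newcommand{\cx}{\check{x}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}

\title{A Short Proof of Uniform Approximation by Elimination of Intermediate Species in Deterministic Reaction Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
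\maketitle

\begin{abstract}
Short-lived intermediate species are routinely left out of models of chemical reactions. Cappelletti and Wiuf justified this practice for differential equation models in which abundances and rates scale with arbitrary powers of a parameter $N$. They showed that, on compact time intervals, the trajectories are uniformly close to those of a reduced system and of a limiting system that is independent of $N$. We give a short proof of their theorem under the same hypotheses. If every intermediate is counted in advance as the products it will turn into, the derivative of the resulting variable is exactly the reduced vector field. The correction is at most a production rate times a truncated mean lifetime, and one application of Gronwall's inequality finishes the proof. No matrix inversion, spectral theory, delay equation or modified kinetics is needed. The argument also gives a necessary and sufficient condition for the approximation.
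\end{abstract}

\section{Introduction}

When molecules are abundant, a network of chemical reactions is usually described by ordinary differential equations (ODEs) for the concentrations. Realistic networks contain many species that exist only briefly, on the way from reactants to products, and one would like to remove them from the equations. The classical justification is singular perturbation theory \cite{tikhonov,fenichel}; see \cite{FLWW} for its application to linearly occurring species. It starts from a division into fast and slow, which is too coarse when the fast reactions themselves run on several scales.

Cappelletti and Wiuf \cite{CW} proved an approximation theorem that allows any number of scales, both for rates and for abundances. It applies to the intermediate species of Feliu and Wiuf \cite{FW}. The purpose of this paper is to prove that theorem in a simpler way.

The idea can be seen in the Michaelis--Menten mechanism with mass-action kinetics,
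\[
E+S\xrightleftharpoons[\kappa_2]{\kappa_1}H\xrightarrow{\kappa_3}E+P .
\]
A molecule of $H$ ends as $E+P$ with probability $p=\kappa_3/(\kappa_2+\kappa_3)$, and as $E+S$ otherwise. Distributing the concentration of $H$ in these proportions, we find
\[
\frac{d}{dt}(x_E+x_H)=0,\qquad
\frac{d}{dt}\big(x_S+(1-p)x_H\big)=-p\kappa_1x_Ex_S,\qquad
\frac{d}{dt}(x_P+px_H)=p\kappa_1x_Ex_S .
\]
The right-hand sides are exactly those of the reduced reaction $E+S\to E+P$ with rate constant $p\kappa_1$. The large constants $\kappa_2$ and $\kappa_3$ appear only through $p\in[0,1]$. All that remains is to show that $x_H$ is small, and $x_H$ is at most the largest rate of production of $H$ times its mean lifetime.

The same two steps work for every network with intermediates. The first is an exact identity (Lemma \ref{lem:identity}). The second is a bound on the amount held in the intermediates (Lemma \ref{lem:small}). After them, the theorem is the usual comparison of an approximate solution of an ODE with an exact one.

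Sections \ref{sec:def}--\ref{sec:limit} set up the framework of \cite{CW}, and Section \ref{sec:results} states the results. Section \ref{sec:discussion} discusses the sharpness of the main hypothesis and compares the argument with earlier ones. All proofs are in Section \ref{sec:proofs}, and they use no result of \cite{CW}. Counting intermediates together with other species is an old device \cite{BDS}, and the Markov chain we use comes from the stochastic companion paper \cite{CWstoch}.

\section{Definitions and background}\label{sec:def}

We write $\|\cdot\|$ for the Euclidean norm, $e_\ell$ for a unit vector and $s\wedge t$ for $\min\{s,t\}$. For vectors $\alpha,u$ and a number $N\geq1$, the vector $N^\alpha u$ has entries $N^{\alpha_k}u_k$. Numbered results of \cite{CW} refer to the arXiv version.

A reaction network has finitely many species, complexes $y_i$ (non-negative integer combinations of species, regarded as vectors), and a set $\R$ of reactions $y_i\to y_j$ with $i\neq j$. Each reaction has a rate function $\lambda_{ij}\geq0$ on the non-negative orthant, which vanishes when a species of $y_i$ is absent. We put $\lambda_{ij}=0$ if $y_i\to y_j\notin\R$. The concentrations satisfy
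\begin{equation}\label{eq:ode}
\frac{d}{dt}x=\sum_{y_i\to y_j\in\R}(y_j-y_i)\lambda_{ij}(x).
\end{equation}
Solutions are always non-negative and absolutely continuous. If the rates are not continuous, differential equations are understood to hold almost everywhere.

\begin{definition}[\cite{FW}]\label{def:int}
A set of species $\V=\{H_\ell\}_{\ell\in V}$ consists of \emph{intermediates} if each $H_\ell$ is itself a complex, occurs in no other complex, and lies on a directed path of reactions that starts and ends outside $\V$.
\end{definition}

We index the complexes so that $y_\ell=H_\ell$ for $\ell\in V$. Let $U$ be the set of $i\notin V$ such that $y_i\to H_\ell\in\R$ for some $\ell\in V$. Let $W$ be the set of $j\notin V$ such that $H_\ell\to y_j\in\R$ for some $\ell\in V$; these $y_j$ are the \emph{final products}. The reactions that involve no intermediate form the set $\R_0$.

We write $y\Rightarrow y'$ if there is a directed path from $y$ to $y'$ whose inner nodes all lie in $\V$. The path must have an inner node unless $y\in\V$, in which case paths of length zero or one also count.

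\section{Effects of the intermediate species}

Split $x=(\hx,\cx)$, where $\hx\in\RR^d_{\geq0}$ collects the non-intermediate species and $\cx=(x_\ell)_{\ell\in V}$. Complexes outside $\V$ are regarded as vectors in $\RR^d$.

\begin{assumption}\label{ass:linear}
Each reaction $H_\ell\to y_h$ has rate $\kappa_{\ell h}x_\ell$ with a constant $\kappa_{\ell h}>0$. The rates of all other reactions depend only on $\hx$.
\end{assumption}

Put $\kappa_{\ell h}=0$ if $H_\ell\to y_h\notin\R$. Define the $V\times V$ matrix $L$ by
\[
L_{\ell'\ell}=\kappa_{\ell\ell'}\quad(\ell'\neq\ell),\qquad L_{\ell\ell}=-\sum_{h\in V\cup W}\kappa_{\ell h}.
\]
We also use the row vectors $\kappa_{\cdot j}=(\kappa_{\ell j})_{\ell\in V}$ and the column vectors $\lambda_{i\cdot}=(\lambda_{i\ell})_{\ell\in V}$ and $\Lambda=\sum_{i\in U}\lambda_{i\cdot}$. Then \eqref{eq:ode} reads
\begin{align}
\frac{d}{dt}\cx&=L\cx+\Lambda(\hx),\label{eq:check}\\
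\frac{d}{dt}\hx&=\sum_{y_i\to y_j\in\R_0}(y_j-y_i)\lambda_{ij}(\hx)-\sum_{i\in U,\,\ell\in V}y_i\lambda_{i\ell}(\hx)+\sum_{j\in W}y_j\,\kappa_{\cdot j}\cx.\label{eq:hat}
\end{align}

As in \cite{CWstoch}, we follow one intermediate molecule by the Markov chain $(Y_s)_{s\geq0}$ on $V\cup W$ that jumps from $\ell\in V$ to $h$ at rate $\kappa_{\ell h}$ and is absorbed in $W$. By Definition \ref{def:int}, $W$ can be reached from every state, so the absorption time $\tau$ is finite almost surely. Let $J=Y_\tau$, and write $\PP_\ell$ and $\EE_\ell$ for probability and expectation when $Y_0=\ell$. We define
\[
\pi_{\ell j}=\PP_\ell(J=j),\qquad \pi_{\cdot j}=(\pi_{\ell j})_{\ell\in V},\qquad m_j(t)=\pi_{\cdot j}\,\cx(t),
\]
with $\pi_{\cdot j}$ a row vector. Thus $m_j(t)$ is the amount of intermediates present at time $t$ that is destined to become $y_j$.

\section{The multiscale setting}

The network is fixed, but its rates now depend on an integer $N\geq1$. A superscript $N$ marks this dependence, as in $\lambda^N_{ij}$, $L^N$, $\pi^N_{\ell j}$ and the solution $x^N$. We fix exponents $\alpha\in\RR^d$ for the abundances, and an exponent $\beta_{ih}\in\RR$ for each reaction $y_i\to y_h$ with $i\notin V$. For each such reaction we assume throughout that
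\begin{equation}\label{eq:scale}
N^{-\beta_{ih}}\lambda^N_{ih}(N^\alpha u)\longrightarrow\bar\lambda_{ih}(u)\qquad\text{uniformly on compact subsets of }\RR^d_{\geq0}.
\end{equation}
Here $\bar\lambda_{ih}$ is locally Lipschitz, and it is not identically zero if $h\in V$. All limits are taken as $N\to\infty$.

\section{The reduced reaction system}

The reduced network has the reactions
\[
\R^r=\R_0\cup\{y_i\to y_j : i\in U,\ j\in W,\ i\neq j,\ y_i\Rightarrow y_j\}.
\]
Its rates are defined in \cite{FW,CW} by spanning trees. Fix $N$, $i\notin V$ and $\hx$, and form the directed graph on $\V\cup\{\star\}$ with labelled edges
\[
H_\ell\xrightarrow{\ \kappa^N_{\ell\ell'}\ }H_{\ell'},\qquad
H_\ell\xrightarrow{\ \sum_{j\in W}\kappa^N_{\ell j}\ }\star,\qquad
\star\xrightarrow{\ \lambda^N_{i\ell}(\hx)\ }H_\ell,
\]
where edges with label zero are omitted. The weight of a subgraph is the product of its labels. Let $\omega(v)$ be the total weight of the spanning trees directed towards the node $v$. Every node has a path to $\star$, so $\omega(\star)>0$. For $y_i\to y_j\in\R^r$ the reduced rate is
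\begin{equation}\label{eq:redrate}
\lambda^{r,N}_{ij}(\hx)=\lambda^N_{ij}(\hx)+\sum_{\ell\in V}\kappa^N_{\ell j}\,\mu^N_{i\ell}(\hx),\qquad\text{where}\quad \mu^N_{i\ell}(\hx)=\frac{\omega(H_\ell)}{\omega(\star)} .
\end{equation}
The \emph{reduced reaction system} is
\[
\frac{d}{dt}z^N=f^N(z^N),\qquad f^N=\sum_{y_i\to y_j\in\R^r}(y_j-y_i)\lambda^{r,N}_{ij}.
\]

The next lemma is the general form of the computation in the introduction. Its first part is known \cite[Theorem 3.1]{CWstoch}, and we include a proof.

\begin{lemma}\label{lem:identity}
Under Assumption \ref{ass:linear}, for every $N$ and every $y_i\to y_j\in\R^r$,
\begin{equation}\label{eq:pirate}
\lambda^{r,N}_{ij}=\lambda^N_{ij}+\sum_{\ell\in V}\pi^N_{\ell j}\lambda^N_{i\ell}.
\end{equation}
Moreover, every solution of the original system satisfies
\begin{equation}\label{eq:identity}
\frac{d}{dt}\Big(\hx^N+\sum_{j\in W}y_j\,m^N_j\Big)=f^N(\hx^N).
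\end{equation}
\end{lemma}

We assume throughout that exponents $\beta^r_{ij}$ are given such that $N^{-\beta^r_{ij}}\lambda^{r,N}_{ij}(N^\alpha u)$ stays bounded as $N\to\infty$, uniformly for $u$ in compact sets. They are tied to the abundances as follows.

\begin{assumption}\label{ass:balance}
For each $y_i\to y_j\in\R^r$, the vector $N^{\beta^r_{ij}}N^{-\alpha}(y_j-y_i)$ has a finite limit $\zeta_{ij}$. If $y_i\to y_j\in\R_0$, then $\beta^r_{ij}\geq\beta_{ij}$.
\end{assumption}

Each entry of this vector is a constant times a power of $N$. The first condition is therefore equivalent to the one in \cite{CW}, which asks that the norm have a finite limit.

\begin{example}[part 1]
The following mass-action system is taken from \cite{CW}:
\[
E+S\xrightarrow{\kappa_1}H_1\xrightarrow{N^2\kappa_4}E+P,\qquad H_1\xrightleftharpoons[N^4\kappa_3]{N^3\kappa_2}H_2 .
\]
There is one final product $y_j=E+P$, so $m_j=x_{H_1}+x_{H_2}$ and the reduced system is $E+S\xrightarrow{\kappa_1}E+P$. We take $\alpha_E=0$ and $\alpha_S=\alpha_P=\gamma\geq0$. Assumption \ref{ass:balance} then holds with $\beta=\beta^r=\gamma$.
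\end{example}

\section{The limiting reaction system}\label{sec:limit}

A system that is independent of $N$ is obtained when the rescaled reduced rates converge.

\begin{assumption}\label{ass:limit}
For each $y_i\to y_j\in\R^r$, the functions $N^{-\beta^r_{ij}}\lambda^{r,N}_{ij}(N^\alpha u)$ converge to a locally Lipschitz function $\lambda^\infty_{ij}(u)$, uniformly on compact subsets of $\RR^d_{\geq0}$.
\end{assumption}

The \emph{limiting reaction system} is
\[
\frac{d}{dt}z=F(z),\qquad F=\sum_{y_i\to y_j\in\R^r}\zeta_{ij}\lambda^\infty_{ij}.
\]
In \cite{CW} it is presented as a network with rescaled complexes. Only their differences $\zeta_{ij}$ enter the ODE.

\section{Convergence results}\label{sec:results}

Let $V_0$ be the set of $\ell\in V$ such that $y_i\to H_\ell\in\R$ for some $i\in U$, and let $W_0=\{j\in W: y_j\neq0\}$. For $\ell\in V_0$ and $j\in W_0$, put
\[
\beta^*_\ell=\max\{\beta_{i\ell}: i\in U,\ y_i\to H_\ell\in\R\},\qquad a_j=\min\{\alpha_k: y_{jk}\neq0\}.
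\]
The last hypothesis of \cite{CW} says that the intermediates are consumed quickly.

\begin{assumption}\label{ass:fast}
For all $\varepsilon>0$, $\ell\in V_0$, $\ell'\in V$ and $j\in W_0$ with $H_\ell\Rightarrow H_{\ell'}\Rightarrow y_j$,
\[
N^{\beta^*_\ell-a_j}\,e_{\ell'}^\top\exp\big(\varepsilon N^{a_j-\beta^*_\ell}L^N\big)e_\ell\longrightarrow0 .
\]
\end{assumption}

Fix $T>0$, and let $x^N$, $z^N$ and $z$ be solutions on $[0,T]$ of the original, the reduced and the limiting system. The following statements are Proposition 8.4 and Theorem 8.5 of \cite{CW}.

\begin{proposition}\label{prop:reduced}
Let Assumptions \ref{ass:linear}, \ref{ass:balance} and \ref{ass:fast} hold. Suppose that $\cx^N(0)=0$, that $\|N^{-\alpha}\hx^N(0)-N^{-\alpha}z^N(0)\|\to0$, and that $\|N^{-\alpha}z^N(t)\|<\Upsilon$ for some constant $\Upsilon$, all $N$ and all $t\in[0,T]$. Then
\[
\sup_{t\in[0,T]}\|N^{-\alpha}\hx^N(t)-N^{-\alpha}z^N(t)\|\longrightarrow0 .
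\]
\end{proposition}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:linear}--\ref{ass:fast} hold. Suppose that $\cx^N(0)=0$, that $N^{-\alpha}\hx^N(0)\to z(0)$, and that $\|z(t)\|<\Upsilon$ for some constant $\Upsilon$ and all $t\in[0,T]$. Then
\begin{equation}\label{eq:conv}
\sup_{t\in[0,T]}\|N^{-\alpha}\hx^N(t)-z(t)\|\longrightarrow0 .
\end{equation}
\end{theorem}

The error caused by the intermediates is controlled by the single number
\begin{equation}\label{eq:delta}
\delta_N=\sum_{\ell\in V_0}\sum_{j\in W_0}N^{\beta^*_\ell-a_j}\,\EE^N_\ell\big[(\tau\wedge T)\one_{\{J=j\}}\big].
\end{equation}
Each term is a production rate times a truncated mean lifetime, divided by the scale of the product. Assumption \ref{ass:fast} is used only to show that $\delta_N\to0$, so both results hold under this condition instead. The proof also gives the explicit error bound \eqref{eq:bound}.

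\begin{remark}
If the rates are continuous, the existence of $x^N$ up to time $T$ is automatic for large $N$. The proof bounds $\hx^N$ on any part of $[0,T]$ on which the solution exists, and \eqref{eq:check} then bounds $\cx^N$. Hence there is no blow-up.
\end{remark}

\setcounter{example}{0}
\begin{example}[part 2]
A molecule started in $H_1$ spends a mean total time $1/(N^2\kappa_4)$ there. It makes on average $N\kappa_2/\kappa_4$ visits to $H_2$, each of mean length $1/(N^4\kappa_3)$. Therefore
\[
\delta_N\leq N^{\gamma}\Big(\frac{1}{N^2\kappa_4}+\frac{\kappa_2}{N^3\kappa_3\kappa_4}\Big),
\]
and the approximation holds for $\gamma<2$. In \cite{CW} this range was checked by symbolic computation.
\end{example}

\section{Discussion}\label{sec:discussion}

\subsection{The speed of consumption}

The condition $\delta_N\to0$ cannot be weakened, provided the intermediates are actually produced. The next result is not needed for Proposition \ref{prop:reduced} or Theorem \ref{thm:main}.

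\begin{proposition}\label{prop:sharp}
Assume all hypotheses of Theorem \ref{thm:main} except Assumption \ref{ass:fast}. Suppose that $\bar\lambda_{i\ell}(z(0))>0$ for every reaction $y_i\to H_\ell$ with $i\in U$. Then \eqref{eq:conv} holds if and only if $\delta_N\to0$.
\end{proposition}

Assumption \ref{ass:fast} is strictly stronger, as the following system shows.

\begin{example}
Consider the mass-action system
\[
0\xrightarrow{N}H,\qquad H\xrightarrow{N^{-1/2}}A,\qquad H\xrightarrow{N^{1/2}}B,
\]
with $\alpha_A=0$ and $\alpha_B=1$. The lifetime of $H$ is exponential with parameter $q=N^{1/2}+N^{-1/2}$ and is independent of the final product, which is $A$ with probability $1/(N+1)$. Assumptions \ref{ass:linear}--\ref{ass:limit} hold with $\beta^r_{0\to A}=0$ and $\beta^r_{0\to B}=1$, and $\delta_N\leq2/q\to0$. For the product $A$, however, the expression in Assumption \ref{ass:fast} is $N\exp(-\varepsilon q/N)$, which diverges.
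\end{example}

\subsection{Relationships to earlier proofs and approaches}

The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{CW}. It substitutes the solution of \eqref{eq:check} into \eqref{eq:hat}, which gives an equation with distributed delay, and it expresses the reduced rates through $L^{-1}$. This calls for Gershgorin's theorems, the theory of M-matrices, the determinant form of the matrix tree theorem with Cramer's rule, and a five-part lemma on $L^{-1}$ and $\exp(sL)$. A convolution with kernel $L^{-1}\exp(sL)$ is then estimated in two cases. Proposition \ref{prop:reduced} is proved under an a priori bound, which is removed by modifying the kinetics outside a ball. A second modification gives Theorem \ref{thm:main}.

In our proof the identity \eqref{eq:identity} takes the place of the delay equation. The convolution term, called $A^N$ in \cite{CW}, is just $-N^{-\alpha}\sum_jy_jm^N_j$. Its kernel is the probability $\PP_\ell(\tau>s,J=j)$, so no matrix theory is needed to control its sign, size or monotonicity, and $L$ is never inverted. The estimate at time $t$ involves only the past of the solution, so it can be run up to an exit time and the kinetics is never modified. Finally, the theorem is proved directly, without passing through $z^N$.

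Several ingredients are borrowed. From \cite{CW} we keep Gronwall's inequality, the splitting of time at $\varepsilon N^{a_j-\beta^*_\ell}$, and the coefficient bound of their Remark 6.1, which we reprove for Proposition \ref{prop:reduced}. Their Remark 8.1 already relates Assumption \ref{ass:fast} to the tail of $\tau$. The variable in \eqref{eq:identity} is a deterministic counterpart of the auxiliary process through which the original and the reduced stochastic networks are compared in \cite{CWstoch}. It is also a weighted version of the total substrate of Borghans, De Boer and Segel \cite{BDS}. Linear subnetworks are described through their response functions, in much greater generality, in \cite{FKV}. The tree identity \eqref{eq:tree} and its proof by counting are classical \cite{tutte,FreidlinWentzell}.

\section{Proofs}\label{sec:proofs}

We omit the superscript $N$ on the rates and on the chain when no confusion can arise. Two standard facts about finite Markov chains are used \cite[Chapters 2 and 3]{norris}. First, absorption is certain, and conditioning on the first jump gives a linear equation for its probabilities:
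\begin{equation}\label{eq:first}
\sum_{j\in W}\pi_{\ell j}=1,\qquad \pi_{\cdot j}L=-\kappa_{\cdot j}.
\end{equation}
Second, $\PP_\ell(Y_s=\ell')=e_{\ell'}^\top\exp(sL)e_\ell$ for $\ell,\ell'\in V$. By the Markov property at time $s$, it follows that
\begin{equation}\label{eq:tail}
\PP_\ell(\tau>s,\,J=j)=\pi_{\cdot j}\exp(sL)e_\ell .
\end{equation}

\subsection*{Proof of Lemma \ref{lem:identity}}

Write $k_{vv'}$ for the edge labels of the graph that defines $\omega$. For every node $v$,
\begin{equation}\label{eq:tree}
\sum_{v'}\omega(v')k_{v'v}=\omega(v)\sum_{v'}k_{vv'} .
\end{equation}
Indeed, both sides are the total weight of the spanning subgraphs that have one edge out of each node and a single cycle, passing through $v$. Deleting the edge of the cycle into $v$ gives the left side, and deleting the edge out of $v$ gives the right side.

For $v=H_\ell$, division by $\omega(\star)$ turns \eqref{eq:tree} into the $\ell$th row of $L\mu_{i\cdot}+\lambda_{i\cdot}=0$, where $\mu_{i\cdot}=(\mu_{i\ell})_{\ell\in V}$. By \eqref{eq:first},
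\[
\kappa_{\cdot j}\mu_{i\cdot}=-\pi_{\cdot j}L\mu_{i\cdot}=\pi_{\cdot j}\lambda_{i\cdot},
\]
which is \eqref{eq:pirate}. Consequently
\begin{equation}\label{eq:f}
f=\sum_{y_i\to y_j\in\R_0}(y_j-y_i)\lambda_{ij}+\sum_{i\in U,\,\ell\in V,\,j\in W}(y_j-y_i)\pi_{\ell j}\lambda_{i\ell},
\end{equation}
because a term of the last sum vanishes unless $y_i\to y_j\in\R^r$.

Next, \eqref{eq:check} and \eqref{eq:first} give
\[
\frac{d}{dt}m_j=-\kappa_{\cdot j}\cx+\sum_{i\in U,\,\ell\in V}\pi_{\ell j}\lambda_{i\ell}(\hx).
\]
Multiply by $y_j$, sum over $j\in W$ and add \eqref{eq:hat}. The terms containing $\cx$ cancel. Since $\sum_j\pi_{\ell j}=1$, what remains is \eqref{eq:f} evaluated at $\hx$. \qed

\subsection*{The amount held in the intermediates}

From now on $\cx^N(0)=0$. Put
\[
X^N=N^{-\alpha}\hx^N,\qquad R^N=\sum_{j\in W_0}N^{-\alpha}y_j\,m^N_j,\qquad F^N(u)=N^{-\alpha}f^N(N^\alpha u).
\]
Integrating \eqref{eq:identity}, we obtain
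\begin{equation}\label{eq:integral}
X^N(t)=X^N(0)+\int_0^tF^N(X^N(s))\,ds-R^N(t).
\end{equation}

\begin{lemma}\label{lem:small}
Let Assumption \ref{ass:linear} hold.
\begin{enumerate}
\item[(i)] For each compact $K\subset\RR^d_{\geq0}$ there is a constant $M$ such that, for all large $N$, we have $\|R^N(t)\|\leq M\delta_N$ whenever $t\leq T$ and $X^N([0,t])\subseteq K$.
\item[(ii)] Assumption \ref{ass:fast} implies that $\delta_N\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Variation of constants in \eqref{eq:check}, together with \eqref{eq:tail}, gives
\begin{equation}\label{eq:m}
m^N_j(t)=\sum_{\ell\in V_0}\int_0^t\PP_\ell(\tau>s,\,J=j)\,\Lambda_\ell\big(\hx^N(t-s)\big)\,ds .
\end{equation}
By \eqref{eq:scale}, there is $M_0$ such that $\Lambda_\ell(N^\alpha u)\leq M_0N^{\beta^*_\ell}$ for all $u\in K$, $\ell\in V_0$ and large $N$. Hence
\[
0\leq m^N_j(t)\leq M_0\sum_{\ell\in V_0}N^{\beta^*_\ell}\,\EE_\ell\big[(\tau\wedge T)\one_{\{J=j\}}\big].
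\]
The claim follows, since $\|N^{-\alpha}y_j\|\leq N^{-a_j}\|y_j\|$.

(ii) Fix $\ell\in V_0$, $j\in W_0$ and $\varepsilon>0$, and let $\theta=\varepsilon N^{a_j-\beta^*_\ell}$. From $\tau\wedge T\leq\theta+T\one_{\{\tau>\theta\}}$ and \eqref{eq:tail},
\[
N^{\beta^*_\ell-a_j}\,\EE_\ell\big[(\tau\wedge T)\one_{\{J=j\}}\big]
\leq\varepsilon+T\sum_{\ell'\in V}\pi_{\ell'j}\,N^{\beta^*_\ell-a_j}\,e_{\ell'}^\top\exp(\theta L)e_\ell .
\]
A term of the sum is zero unless $H_\ell\Rightarrow H_{\ell'}\Rightarrow y_j$. In that case it tends to zero by Assumption \ref{ass:fast}, as $\pi_{\ell'j}\leq1$. Since $\varepsilon$ is arbitrary, $\delta_N\to0$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}

Let $K=\{u\in\RR^d_{\geq0}:\|u\|\leq\Upsilon+1\}$. By Assumptions \ref{ass:balance} and \ref{ass:limit}, $F^N\to F$ uniformly on $K$, and $F$ is Lipschitz on $K$. So there are a constant $C\geq0$ and numbers $\eta_N\to0$ such that
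\begin{equation}\label{eq:lip}
\|F^N(u)-F(v)\|\leq C\|u-v\|+\eta_N\qquad\text{for } u,v\in K .
\end{equation}
With $M$ as in Lemma \ref{lem:small}, put $\rho_N=\|X^N(0)-z(0)\|+M\delta_N+T\eta_N$, which tends to zero. Take $N$ so large that Lemma \ref{lem:small}(i) applies and $\rho_Ne^{CT}<1$. Then $X^N(0)\in K$. Let $t_N$ be the largest time in $[0,T]$ with $X^N([0,t_N])\subseteq K$.

Subtract $z(t)=z(0)+\int_0^tF(z(s))\,ds$ from \eqref{eq:integral}. For $t\leq t_N$, this gives
\[
\|X^N(t)-z(t)\|\leq\rho_N+C\int_0^t\|X^N(s)-z(s)\|\,ds .
\]
By Gronwall's inequality,
\begin{equation}\label{eq:bound}
\sup_{t\leq t_N}\|X^N(t)-z(t)\|\leq\rho_Ne^{CT}.
\end{equation}
In particular $\|X^N(t_N)\|<\Upsilon+1$, which by continuity forces $t_N=T$. Thus \eqref{eq:bound} proves \eqref{eq:conv}. \qed

\subsection*{Proof of Proposition \ref{prop:reduced}}

The function $Z^N=N^{-\alpha}z^N$ solves $\frac{d}{dt}Z^N=F^N(Z^N)$. The preceding proof therefore applies with $Z^N$ and $F^N$ in place of $z$ and $F$, once we know that \eqref{eq:lip} holds with $F^N(v)$ in place of $F(v)$.

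By \eqref{eq:f}, $F^N(u)$ is a fixed finite sum of terms $c^Ng^N(u)$. Here $g^N$ is one of the rescaled rates in \eqref{eq:scale}, so it converges uniformly on $K$ to a Lipschitz function. It is thus enough to show that the vectors $c^N$ are bounded. They are of the two forms
\[
N^{\beta_{ij}}N^{-\alpha}(y_j-y_i)\qquad\text{and}\qquad\pi^N_{\ell j}N^{\beta_{i\ell}}N^{-\alpha}(y_j-y_i),
\]
with $y_i\to y_j\in\R_0$ in the first case, and $y_i\to H_\ell\in\R$ and $y_i\to y_j\in\R^r$ in the second. The first is bounded by Assumption \ref{ass:balance}. For the second, choose $u_0$ with $\bar\lambda_{i\ell}(u_0)>0$. By \eqref{eq:pirate},
\[
\pi^N_{\ell j}\lambda^N_{i\ell}(N^\alpha u_0)\leq\lambda^{r,N}_{ij}(N^\alpha u_0)=O(N^{\beta^r_{ij}}).
\]
Hence $\pi^N_{\ell j}N^{\beta_{i\ell}}=O(N^{\beta^r_{ij}})$ by \eqref{eq:scale}, and Assumption \ref{ass:balance} applies again. \qed

\subsection*{Proof of Proposition \ref{prop:sharp}}

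Sufficiency was shown in the proof of Theorem \ref{thm:main}. Conversely, assume \eqref{eq:conv}. Then $F^N(X^N)\to F(z)$ uniformly on $[0,T]$, so $R^N(t)\to0$ for every $t\in[0,T]$ by \eqref{eq:integral}.

By continuity, \eqref{eq:scale} and \eqref{eq:conv}, there are $c>0$ and $t_0\in(0,T]$ such that $\Lambda_\ell(\hx^N(s))\geq cN^{\beta^*_\ell}$ for all $s\leq t_0$, $\ell\in V_0$ and large $N$. All terms of $R^N$ are non-negative, and for $j\in W_0$ some entry of $N^{-\alpha}y_j$ is at least $N^{-a_j}$. Using \eqref{eq:m} and $\tau\wedge t_0\geq(t_0/T)(\tau\wedge T)$, we get
\[
\|R^N(t_0)\|\geq N^{-a_j}m^N_j(t_0)\geq\frac{ct_0}{T}\sum_{\ell\in V_0}N^{\beta^*_\ell-a_j}\,\EE_\ell\big[(\tau\wedge T)\one_{\{J=j\}}\big].
\]
Summing over $j\in W_0$ shows that $\delta_N\to0$. \qed

\end{document}
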